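\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm, bottom=3cm, left=2.3cm, right=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bfR{{\mathbb R}}
\def\pp{{\bf P}}
\def\ee{{\bf E}}
\def\dd{{\rm d}}
\def\ii{{\rm i}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}
\title{Extension Technique for Functions of Diffusion Operators:\\
a pointwise theory for all Krein strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assing and Herman identified the pointwise generator of the boundary trace of a
diffusion with the Neumann data of an elliptic PDE. They assumed that the Krein
string in the PDE has an almost everywhere positive density, and that the solution
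has locally bounded second derivatives up to the boundary.
We remove both assumptions, localise the result, and prove its converse:
for every string and continuous Dirichlet data, the upper and lower generator and
the upper and lower Neumann derivative have the same bounds on every open set.
We then ask whether existence of the Neumann derivative at a single point is enough.
For fractional powers of order $\alpha/2$ this is so if and only if $\alpha\le 1$,
and the converse holds if and only if $\alpha\ge 1$.
For general strings, both limits can exist at a point and be different.
\end{abstract}
\noindent
{\large KEY WORDS}\hspace{0.2cm}
Dirichlet-to-Neumann map, trace process, Krein strings, Dini derivates,
fractional Laplacian

\section{Introduction}
Our starting point is the main result of Assing \&\ Herman,
\cite[Theorem 2.11]{AH2021}. Given a diffusion operator ${\cal L}_x$ on $\bfR^d$
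and a Krein string $\hat m$, they take a bounded solution of
\begin{equation}\label{PDE}
{\cal L}_x u\times\hat m(\dd y)+\partial_y^2u\,=\,0
\end{equation}
with Dirichlet data $f=u(\cdot,0)$, and they prove that
\begin{equation}\label{AH}
\lim_{t\downarrow0}\frac1t\,\ee_x[f(Z(t))-f(x)]
\,=\,\partial_y^+u(x,0)+m_0\,{\cal L}_xu(x,0).
\end{equation}
Here $Z$ is the boundary trace of the process associated with (\ref{PDE}),
and $m_0=\hat m(\{0\})$. Apart from boundary conditions at the far end of the string,
they make three assumptions. The absolutely continuous part of $\hat m$ has an almost
everywhere positive density, which is their condition (S4). The $x$-derivatives of $u$
up to order two are locally bounded up to the boundary, which forces $\nabla f$
to be locally Lipschitz. The right-hand side of (\ref{AH}) is bounded and continuous
on $\bfR^d$.

We examine how much of this is needed, and our answer has three parts.

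First, the condition on the string and the regularity up to the boundary can be dropped,
and the third assumption can be localised. Let $f$ be bounded, and continuous near $x$.
If the upper or lower limit defining \emph{either} side of (\ref{AH}) is finite and
continuous at $x$, then both sides exist at $x$ and agree. A one-sided local bound gives
the same conclusion almost everywhere. When $m_0>0$, the right-hand side is to be read as
a single oblique derivative. The coefficients of ${\cal L}_x$ need only be measurable and
locally bounded.

Second, one would like to assume nothing but the existence of one side at the point $x$.
For the strings giving $(-{\cal L}_x)^{\alpha/2}$, $0<\alpha<2$, we settle this completely.
The right-hand side controls the left-hand side if and only if $\alpha\le1$,
and the left-hand side controls the right-hand side if and only if $\alpha\ge1$.

Third, for general strings the assumption-free statement is false, even for the Laplacian
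and under (S4). Both sides can exist at a point and differ. Also, the right-hand side can
exist almost everywhere while the left-hand side exists almost nowhere.

The results are stated in Section 2 and proved in Section 3. Section 4 compares our
conditions with those of \cite{AH2021}, and the Appendix contains two auxiliary lemmas.
Before that, we describe earlier work.

Stable processes were represented as traces by Molchanov \&\ Ostrovskii, \cite{MO1969},
and the analytic counterpart is due to Caffarelli \&\ Silvestre, \cite{CS2007}.
Fractional powers of more general operators are treated in \cite{ST2010,GMS2013,MS2020}.
Kwa\'snicki \&\ Mucha, \cite{KM2018}, reached all complete Bernstein functions in an
$L^2$-setting; see \cite{K2024} for a survey. Hauer \&\ Lee, \cite{HL2021}, used
hitting times to treat $m$-accretive operators on Banach spaces and strings of infinite
length, without (S4), for data in the domain of the operator. These are statements about
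convergence in norm, for globally regular data.

On the pointwise side, the closest work besides \cite{AH2021} is Kwa\'snicki's paper
\cite{K2017} on $(-\Delta)^{\alpha/2}$. He shows that convergence of the singular integral
at a point implies convergence of both limits in (\ref{AH}) at that point. He also shows that
the two limits are interchangeable if they are taken at all points, and if $f$ and the limit
are bounded and uniformly continuous. Our first result extends the latter statement to all
strings and diffusions, in a local and one-sided form. Our second result supplies the
relation between the two limits at a single point.

The models for our first result are the theorems of Dini and Lebesgue on derivates of
real functions, and the use of semicontinuous minorants is borrowed from that theory,
see \cite{S1937}. Identifying a pointwise generator by a maximum principle goes back to
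Dynkin, \cite{D1965}. The additional tools are a positivity property of
arbitrary strings (Lemma A.1), and a maximum principle which does not need the Feller
property (Lemma A.2).

\section{Results}
We begin with the objects entering (\ref{AH}).

First, let
\[
{\cal L}_x\,=\,a\cdot\nabla_{\!x}
+\frac12\sum_{i,j=1}^d(\sigma\sigma^{\bf T})_{ij}(x)\,\frac{\partial^2}{\partial x_i\partial x_j}
\]
have locally bounded Borel coefficients. Let $(X,\pp_x)$ be a strong Markov process on
$\bfR^d$, with continuous paths and Borel transition semigroup $P_s$, which is a global weak
solution of $\dd X=\sigma(X)\,\dd B+a(X)\,\dd t$ under each $\pp_x$.
We use the convention $f(X(\infty))=0$.

Second, a Krein string is a locally finite Borel measure $\hat m$ on $[0,R)$, where
$0<R\le\infty$. Only the zero measure on $[0,\infty)$ is excluded.
We use the following facts, see \cite{KW1982} and \cite[Chapter 15]{SSV2012}.
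For $\lambda\ge0$, there is a unique positive non-increasing continuous function
$\phi(\lambda,\cdot)$ on $[0,R)$ with
\[
\partial_y^2\phi=\lambda\phi\,\hat m\ \mbox{ in }(0,R),\qquad\phi(\lambda,0)=1,\qquad
\phi(\lambda,R-)=0\ \mbox{ if }R<\infty.
\]
Moreover,
\begin{equation}\label{psi}
\psi(\lambda)\,\stackrel{\rm def}{=}\,m_0\lambda-\partial_y^+\phi(\lambda,0)
\,=\,\frac1R+m_0\lambda+\int_0^\infty(1-e^{-\lambda s})\,\nu(s)\,\dd s
\end{equation}
with $\nu$ completely monotone. So $\psi$ is a complete Bernstein function,
and every non-zero complete Bernstein function arises in this way.

Third, let $W$ be a Wiener process independent of $X$, with local times $L^y_t$ and
hitting times $\tau_y$. Put $A_t=\frac12\int L_t^y\,\hat m(\dd y)$ for $t<\tau_R$, and
$A_t=\infty$ afterwards. Let $T_t=A_{\inf\{s:\,L^0_s>2t\}}$ when $W(0)=0$, and let
$H_y=A_{\tau_0}$ when $W(0)=y$. These are the inverse local time at zero and the hitting
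time of zero for the generalised diffusion of the string. The process $T$ is a possibly
killed subordinator, and
\[
\ee\,e^{-\lambda T_t}=e^{-t\psi(\lambda)},\qquad\ee\,e^{-\lambda H_y}=\phi(\lambda,y),
\qquad\lambda>0,
\]
see again \cite{KW1982,SSV2012}. The \emph{trace process}, and the \emph{extension}
of a bounded Borel function $f$, are
\[
Z(t)=X(T_t)\qquad\mbox{and}\qquad u_f(x,y)=\ee_x[f(X(H_y))].
\]

Fourth, we use the following notion of solution.
\begin{definition}\rm\label{solution}
Let $u:\bfR^d\times[0,R)\to\bfR$ be a bounded Borel function such that $u(x,\cdot)$ is
continuous for every $x$, and $u(\cdot,y)$ is continuous for every $y>0$.
We call $u$ a \emph{solution of (\ref{PDE})} if, for some locally bounded Borel function
$w$ on the open strip $\bfR^d\times(0,R)$,
\begin{itemize}
\item[(i)] $u(X(t),y)-\int_0^tw(X(s),y)\,\dd s$ is a local $\pp_x$-martingale,
for all $x$ and all $y\in(0,R)$;
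\item[(ii)] $\partial_y^2u(x,\cdot)=-w(x,\cdot)\,\hat m$ as distributions on $(0,R)$, for all $x$;
\item[(iii)] if $R<\infty$, then $u(x,y)\to0$ as $y\uparrow R$, for all $x$, and this
convergence is uniform in $x$ when $\int(R-y)\,\hat m(\dd y)=\infty$.
\end{itemize}
\end{definition}
If $u(\cdot,y)\in C^2(\bfR^d)$, then (i) holds with $w={\cal L}_xu$, by It\^o's formula.
Nothing is required of the derivatives of $u$ as $y\downarrow0$.
The next lemma extends \cite[Corollary 2.14]{AH2021}; compare also \cite{HL2021}.
\begin{lemma}\label{poisson}
Every solution $u$ of (\ref{PDE}) equals $u_f$, where $f=u(\cdot,0)$.
\end{lemma}

It is therefore enough to study $u_f$, and we do so for arbitrary bounded Borel $f$.
The two sides of (\ref{AH}) correspond to the difference quotients
\[
G_tf(x)=\frac{\ee_x[f(Z(t))]-f(x)}{t},\qquad
N_tf(x)=\frac{\ee_x[u_f(X(m_0t),t)]-f(x)}{t}.
\]
Their upper and lower limits as $t\downarrow0$ are the four \emph{derivates}
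$\overline Gf,\underline Gf,\overline Nf,\underline Nf$, with values in $[-\infty,\infty]$.
We say that $Gf(x)$, or $Nf(x)$, \emph{exists} if the corresponding limit exists and is finite.

If $m_0=0$, then $Nf(x)$ is just the right derivative $\partial_y^+u_f(x,0)$.
If $m_0>0$, then the following lemma shows that $Nf(x)$ is the right-hand side of (\ref{AH})
whenever the second summand makes sense.
\begin{lemma}\label{regular}
Let $f$ be bounded and Borel, and let $x\in\bfR^d$. Suppose that $(P_sf(x)-f(x))/s$ is bounded
in $s>0$ and, if $m_0>0$, that it has a limit ${\cal L}_xf(x)$ as $s\downarrow0$. Then
\[
\partial_y^+u_f(x,0)=\int_0^\infty(P_sf(x)-f(x))\,\nu(s)\,\dd s-\frac{f(x)}R,
\]
and $Gf(x)=Nf(x)=\partial_y^+u_f(x,0)+m_0\,{\cal L}_xf(x)$.
\end{lemma}

In our main theorem the above integral need not converge.
A Borel set ${\cal N}$ has \emph{potential zero} if
$\int_0^\infty P_s\one_{\cal N}(x)\,\dd s=0$ for all $x$.
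For ${\cal L}_x=\Delta_x$, these are the Borel sets of Lebesgue measure zero.
\begin{theorem}\label{main}
Let $\hat m$ be any Krein string, and let $f$ be a bounded Borel function which is
continuous on an open set $O\subseteq\bfR^d$.
\begin{itemize}
\item[(a)] On every non-empty open subset of $O$, the four derivates of $f$ have the same
infimum and the same supremum.
\item[(b)] If one of the derivates is finite and continuous at $x\in O$, then $Gf(x)$
and $Nf(x)$ exist, and
\[
\lim_{t\downarrow0}\frac1t\,\ee_x[f(Z(t))-f(x)]\,=\,Nf(x).
\]
\item[(c)] If one of the derivates is locally bounded from below on $O$, or locally bounded
from above on $O$, then $Gf$ and $Nf$ exist and agree on $O$, outside a set of potential zero.
\item[(d)] If $O=\bfR^d$, and one of the derivates, $h$ say, is bounded, then
\[
\ee_x[f(Z(t))]-f(x)=\ee_x\Big[\int_0^th(Z(s))\,\dd s\Big],\qquad x\in\bfR^d,\ t\ge0.
\]
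\end{itemize}
\end{theorem}

In particular, the Dirichlet-to-Neumann map and the generator of $Z$ have the same domain in
$C_b(\bfR^d)$, even if no strongly continuous semigroup is available,
cf.\ \cite[Remark 2.13(b)]{AH2021}.
\begin{corollary}\label{cor}
For $f,h\in C_b(\bfR^d)$, the following are equivalent: $Nf=h$ pointwise; $Gf=h$ pointwise;
$f(Z(t))-\int_0^th(Z(s))\,\dd s$ is a martingale under every $\pp_x$.
\end{corollary}

Theorem \ref{main}(b) still uses information at points near $x$. To see whether this can be
avoided, we first consider the Caffarelli--Silvestre strings
\begin{equation}\label{power}
\hat m(\dd y)=c\,\beta^{-2}y^{1/\beta-2}\,\dd y\ \mbox{ on }[0,\infty),\qquad
\beta=\frac\alpha2\in(0,1),\qquad c^\beta=\frac{\Gamma(1+\beta)}{\Gamma(1-\beta)},
\end{equation}
for which $\psi(\lambda)=\lambda^{\alpha/2}$.
\begin{theorem}\label{frac}
Let $\hat m$ be given by (\ref{power}).
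\begin{itemize}
\item[(a)] For every bounded Borel function $f$, and at every point,
\[
\underline Nf\le\underline Gf\le\overline Gf\le\overline Nf\quad\mbox{if }\alpha\le1,
\qquad
\underline Gf\le\underline Nf\le\overline Nf\le\overline Gf\quad\mbox{if }\alpha\ge1.
\]
\item[(b)] Let ${\cal L}_x=\Delta_x$ and $0<\gamma<\alpha$.
If $\alpha>1$, there is $f$ in the H\"older space $C_b^\gamma(\bfR^d)$ such that
$\partial_yu_f(0,y)$ has a finite limit as $y\downarrow0$, but $G_tf(0)$ is unbounded
as $t\downarrow0$. If $\alpha<1$, there is $f\in C_b^\gamma(\bfR^d)$ such that $Gf(0)$ exists,
but $N_tf(0)$ is unbounded as $t\downarrow0$.
\end{itemize}
\end{theorem}

For these strings, the two limits at least agree whenever both exist.
In general even this fails, and so does Theorem \ref{main}(c) without the one-sided bound.
\begin{theorem}\label{counter}
Let ${\cal L}_x=\Delta_x$, $R=\infty$, $r_n=2^{-n^2}$, and
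$\hat m(\dd y)=e^{-1/y}\,\dd y+\sum_{n\ge1}r_n\,\delta_{r_n}(\dd y)$.
\begin{itemize}
\item[(a)] There is $f\in C_b(\bfR^d)$ with $\lim_{y\downarrow0}\partial_y^+u_f(0,y)=1$
and $Gf(0)=0$.
\item[(b)] There is $f\in C_b(\bfR^d)$ such that, for almost every $x$,
$\partial_y^+u_f(x,y)$ has a finite limit as $y\downarrow0$, but $G_tf(x)$ is unbounded
as $t\downarrow0$.
\end{itemize}
\end{theorem}

\section{Proofs}
For a finite signed measure $\mu$ on $[0,\infty)$, let $\tilde\mu$ be its Laplace transform,
and put $P_\mu=\int P_s\,\mu(\dd s)$. Since $P_\mu P_{\mu'}=P_{\mu*\mu'}$, identities between
Laplace transforms give identities between operators on bounded Borel functions.
The letter $D$ stands for either $G$ or $N$. Then $D_tf=(P_{\mu_t}f-f)/t$, where
\begin{equation}\label{mu}
\tilde\mu_t(\lambda)=e^{-t\psi(\lambda)}\ \mbox{ if }D=G,\qquad
\tilde\mu_t(\lambda)=e^{-m_0\lambda t}\phi(\lambda,t)\ \mbox{ if }D=N.
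\end{equation}
We write $\|f\|$ for the supremum norm. As the coefficients are locally bounded, the
Burkholder--Davis--Gundy inequality for fourth moments gives, for fixed $x$ and $\delta>0$,
\begin{equation}\label{exit}
\pp_x\big(\mbox{$\sup_{r\le s}$}|X(r)-x|\ge\delta\big)=O(s^2),\qquad s\downarrow0.
\end{equation}

\begin{proof}[Proof of \textbf{Lemma \ref{poisson}}]
Fix $x$, and put $v(s,y)=\ee_x[u(X(s),y)]$. Let $g\in C_c^\infty(0,R)$.
Stop the processes in (i) when $X$ leaves a ball, take expectations, integrate against
$g(y)\hat m(\dd y)$, and use (ii). Since $u$ is bounded, the ball can then be sent to $\bfR^d$,
which gives
\[
\int g(y)\,[v(t,y)-v(0,y)]\,\hat m(\dd y)=-\int_0^t\!\!\int g''(y)\,v(s,y)\,\dd y\,\dd s.
\]
For a probability density $\rho\in C_c^\infty(0,\infty)$, put
$v_\rho(r,y)=\int\rho(s)v(r+s,y)\,\dd s$. This function is bounded and continuous on
$[0,\infty)\times[0,R)$, its $r$-derivative is bounded, and
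$\partial_y^2v_\rho(r,\cdot)=-\partial_rv_\rho(r,\cdot)\,\hat m$ in $(0,R)$.

Let $W(0)=y$, and let $\tau$ be the exit time of $W$ from $(y',y'')$, where $0<y'<y<y''<R$.
Then $\ee A_\tau<\infty$. By the It\^o--Tanaka formula, for fixed $r$, the process
$v_\rho(r,W(t))+\int_0^t\partial_rv_\rho(r,W(s))\,\dd A_s$, stopped at $\tau$,
is an $L^2$-bounded martingale. The product rule yields
\[
\ee[\rho(r-A_\tau)v_\rho(r,W(\tau))]-\rho(r)v_\rho(r,y)
=-\ee\int_0^\tau\partial_r\big[\rho(r-A_s)v_\rho(r,W(s))\big]\,\dd A_s.
\]
The integral of the right-hand side over $r\in(0,\infty)$ vanishes. So $V=v_{\rho*\rho}$
satisfies $V(0,y)=\ee[V(A_\tau,W(\tau))]$.

Let $y'\downarrow0$ and $y''\uparrow R$. On $\{\tau_0<\tau_R\}$, the variable
$V(A_\tau,W(\tau))$ tends to $V(H_y,0)$. On $\{\tau_R<\tau_0\}$ it tends to zero.
This is clear if the convergence in (iii) is uniform. Otherwise
$\ee A_\tau\le\int(R-z)\,\hat m(\dd z)<\infty$, so $A_\tau$ stays bounded almost surely,
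while $V(r,y'')\to0$ locally uniformly in $r$. If $\eta_y$ is the law of $H_y$ restricted to
$[0,\infty)$, we obtain
\begin{equation}\label{smoothed}
\int(\rho*\rho)(r)\,v(r,y)\,\dd r\,=\,P_{\rho*\rho*\eta_y}f(x).
\end{equation}

Now shrink the support of $\rho$ to zero. The left-hand side tends to $u(x,y)$.
The right-hand side tends to $u_f(x,y)$ if $f$ is continuous, or if $\eta_y$ is absolutely
continuous. One of these is always the case. Indeed, if $\hat m$ vanishes on some $(0,y_0]$,
then $u(x,\cdot)$ is affine on $[0,y_0]$, so $f=2u(\cdot,y_0/2)-u(\cdot,y_0)$ is continuous.
Otherwise, the estimate
\begin{equation}\label{decay}
\lambda\phi(\lambda,y)\int_{(0,y]}z\,\hat m(\dd z)
\le\int_{(0,y]}z\,\partial_y^2\phi(\lambda,\dd z)
=1-\phi(\lambda,y)+y\,\partial_y^+\phi(\lambda,y)\le1
\end{equation}
shows that $-\log\phi(\cdot,y)$ is unbounded. By (\ref{expo}) in the Appendix, it is a
complete Bernstein function without drift. So $\eta_y$ is a multiple of an infinitely divisible
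law whose L\'evy measure is infinite and absolutely continuous.
Such a law is absolutely continuous, by \cite[Theorem 27.7]{S1999}.
\end{proof}

\begin{proof}[Proof of \textbf{Lemma \ref{regular}}]
Put $\pi_t(\dd s)=(1-e^{-s})\mu_t(\dd s)/t$ and $\pi(\dd s)=(1-e^{-s})\nu(s)\,\dd s$.
By Lemma A.1(i), $\tilde\mu_t=e^{-t\Psi_t}$ with complete Bernstein functions $\Psi_t\to\psi$.
Hence $\tilde\pi_t(\lambda)\to\psi(\lambda+1)-\psi(\lambda)$ for $\lambda\ge0$,
that is, $\pi_t\to m_0\delta_0+\pi$ weakly.

Likewise, the convergence of $\Psi_t(\lambda+1)-\Psi_t(\lambda)$ shows that the L\'evy
densities $\nu_t$ of $\Psi_t$ converge vaguely to $\nu$ on $(0,\infty)$. Being monotone,
they converge locally uniformly. Let $I\subset(0,\infty)$ be a compact interval.
Split off the compound Poisson factor of $\mu_t$ with jumps in $I$, and keep only the event of
exactly one such jump. This gives
\[
\mu_t/t\ \ge\ e^{-t\int_I\nu_t}\,(\nu_t\one_I)*\mu_t',
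\]
where the remaining factor $\mu_t'$ tends weakly to $\delta_0$, because
$\tilde\mu_t\le\tilde\mu_t'\le1$. The right-hand side tends to $\nu\one_I$ in $L^1$.
As $I$ is arbitrary, the mass of $(\pi-\pi_t)^+$ tends to zero, and hence
$(\pi_t-\pi)^+\to m_0\delta_0$ weakly. It follows that
$\int k\,\dd\pi_t\to m_0k(0)+\int k\,\dd\pi$ for every bounded Borel function $k$,
provided $k$ is continuous at zero when $m_0>0$.

Take $k(s)=(P_sf(x)-f(x))/(1-e^{-s})$. Then
\[
D_tf(x)=\int k\,\dd\pi_t-f(x)\,\frac{1-\tilde\mu_t(0)}t
\ \longrightarrow\ m_0\,{\cal L}_xf(x)+\int k\,\dd\pi-\frac{f(x)}R.
\]
Deleting the atom at zero changes neither $u_f$ nor $\nu$. The same formula for the
resulting string therefore gives the value of $\partial_y^+u_f(x,0)$.
(If that string is the excluded one, then $u_f(\cdot,y)=f$ and $\nu=0$.)
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{main}}]
Suppose first that $\psi\le C$. By convexity, $\phi(\lambda,y)\ge1/2$ for $y\le y_0=1/(2C)$,
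and so $C\ge\lambda\,\hat m([0,y_0])/2$ for all $\lambda$. Thus $\hat m([0,y_0])=0$, and
$\phi(\lambda,t)=1-t\psi(\lambda)$ for $t\le y_0$. For such $t$, $N_t$ is the bounded operator
$f\mapsto\int(P_sf-f)\nu(s)\,\dd s-f/R$. The semigroup of $Z$ is the exponential of this
operator, and all assertions follow.

From now on, $\psi$ is unbounded. For $q>0$, the Stieltjes function $1/(q+\psi)$ vanishes
at infinity, so it is the Laplace transform of a strictly positive integrable density
$\upsilon_q$. Put $U_q=P_{\upsilon_q}$. For small $t$, put $K_t=P_{\kappa_t}$, where $\kappa_t$ is
the sub-probability measure of Lemma A.1(ii). It depends on $D$, and
$\tilde\kappa_t=(1-\tilde\mu_t)/(t\psi)$. Comparing Laplace transforms,
\begin{equation}\label{comm}
D_tU_qk=K_t(qU_qk-k)
\end{equation}
for bounded Borel $k$. Also, $\kappa_t=\upsilon_1*(\kappa_t+(\delta_0-\mu_t)/t)$
is absolutely continuous.

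Let ${\cal C}$ be the linear space of bounded Borel functions $v$ such that, for every $x$,
\[
\ee_x[v(X(S_n))]\to\ee_x[v(X(S))]
\]
whenever $S_n,S$ are almost surely finite stopping times with $S_n\to S$ almost surely.
It contains $C_b(\bfR^d)$. It also contains $P_\rho k$, for bounded Borel $k$ and
$\rho\in L^1(0,\infty)$. Indeed, by the strong Markov property,
$\ee_x[P_\rho k(X(S))]=\ee_x\int\rho(s-S)k(X(s))\,\dd s$, and translations are continuous
in $L^1$. For $v\in{\cal C}$, the function $s\mapsto P_sv(x)$ is continuous.
Hence $K_tv\to v$ pointwise, $t\mapsto D_tv(x)$ is continuous, and the derivates of $v$ are Borel.

Finally, put $D^*f=\max(\overline Gf,\overline Nf)$, the largest of the four derivates.

\medskip\noindent
\emph{Step 1. If $f\in{\cal C}$, $h$ is bounded and Borel, and $D^*f\ge h$ everywhere, then}
\begin{equation}\label{comparison}
f\le U_q(qf-h)\ \mbox{ for all }q>0,\qquad\mbox{and}\qquad D_tf\ge K_th\ \mbox{ for }D=G,N.
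\end{equation}

Assume first that $h$ is upper semicontinuous. Then $\limsup_{t\downarrow0}K_th\le h$, because
$\kappa_t\ge0$, $\kappa_t\to\delta_0$, and $X$ has continuous paths.
Let $v=f-U_q(qf-h)$, which belongs to ${\cal C}$. By (\ref{comm}),
$D_tv=D_tf-K_th+qK_tv$, and therefore $D^*v\ge qv$ everywhere.

Suppose that $\sup v>\theta>0$, and let $\eps>0$. By Lemma A.2, there is a point $x$ with
$v(x)>\theta$ and
\[
P_sv(x)-v(x)\le\min(\eps s,2\|v\|)\le C(1-e^{-\eps s}),\qquad s\ge0,
\]
where $C=1+2\|v\|$. Since $v(x)>0$ and $\mu_t$ has mass at most one,
$D_tv(x)\le C(\tilde\mu_t(0)-\tilde\mu_t(\eps))/t$.
By Lemma A.1(i), $q\theta\le D^*v(x)\le C(\psi(\eps)-\psi(0))$, which is false for small $\eps$.
So $v\le0$.

For general $h$, fix $x$. By the Vitali--Carath\'eodory theorem for the finite measure
$U_q(x,\cdot)$, there are bounded upper semicontinuous functions $h'\le h$ with
$U_q(h-h')(x)$ arbitrarily small. This proves the first inequality in (\ref{comparison}).
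Together with (\ref{comm}), it gives
\[
D_t(qU_qf)=qK_t(qU_qf-f)\ge K_t(qU_qh).
\]
As $q\to\infty$, we have $q\upsilon_q\to\delta_0$ weakly. So $qU_qf\to f$ boundedly and pointwise,
and $\kappa_t*q\upsilon_q\to\kappa_t$ in total variation. The second inequality follows.

\medskip\noindent
\emph{Step 2. If $k$ is bounded and Borel, then $K_tk\to k$ outside a set of potential zero.}

Put $k^*=\max_{D}\limsup_{t\downarrow0}K_tk$ and $v=U_1k$. By (\ref{comm}),
$D^*(-v)=k^*-v$. So $k^*$ is bounded and Borel, and Step 1, applied to $-v$ with $q=1$, gives
$U_1k^*\le U_1k$. If $k'\le k$ is bounded and upper semicontinuous, then
$k^*\le k+(k-k')^*$ and $(k-k')^*\ge0$. Hence
\[
U_1(k^*-k)^+\le U_1(k-k')^*\le U_1(k-k').
\]
At any given point, the right-hand side can be made arbitrarily small.
Since $\upsilon_1>0$, the set $\{k^*>k\}$ has potential zero. Now apply the same argument to $-k$.

\medskip\noindent
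\emph{Step 3. Localisation.}

Let $f$ be as in the theorem, and suppose that $D^*f\ge\ell\in\bfR$ on an open ball
$B\subseteq O$. Let $B'$ be the concentric open ball of half the radius.
Choose a smooth function $b$ which equals $-\|f\|$ on $B'$, and equals $\|f\|+1$ outside a
compact subset of $B$. Put
\[
f_1=\max(f,b)\in C_b(\bfR^d),\qquad f_2=f_1-f\ge0.
\]
As ${\cal L}_xb$ is bounded, $|P_sb-b|\le C(1-e^{-s})$, and so
$|D_tb|\le C'(1-\tilde\mu_t(1))/t\le C'\psi(1)$ for small $t$.
At a point where $f_1=b$, we have $D_tf_1\ge D_tb$. Any other point lies in $B$, and there
$f_1=f$ and $D_tf_1\ge D_tf$. Thus, for some constant $M$,
\begin{equation}\label{lower}
D^*f_1\ge-M\quad\mbox{on }\bfR^d.
\end{equation}
Since $f_2=0$ on $B'$, (\ref{exit}) and Lemma \ref{regular} show that, for both choices of $D$,
\begin{equation}\label{far}
D_tf_1(x)-D_tf(x)\ \longrightarrow\ J(x)=\int_0^\infty P_sf_2(x)\,\nu(s)\,\dd s<\infty,
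\qquad x\in B'.
\end{equation}

\medskip\noindent
\emph{Step 4. Conclusion.}

(a) In the setting of Step 3, let $x$ be the centre of $B$. For $\delta>0$, the function
$J_\delta=\int_\delta^\infty P_sf_2\,\nu(s)\,\dd s$ belongs to ${\cal C}$, and $J_\delta\le J$
on $B'$. Put $h=\ell+J_\delta$ on $B'$, and $h=-M$ elsewhere. By (\ref{lower}) and (\ref{far}),
$D^*f_1\ge h$ everywhere. Step 1 gives
\[
\liminf_{t\downarrow0}D_tf(x)+J(x)\ \ge\ \lim_{t\downarrow0}K_th(x)=\ell+J_\delta(x).
\]
Letting $\delta\downarrow0$, all four derivates of $f$ are at least $\ell$ at $x$.
So a lower bound for the largest derivate on an open subset of $O$ is a lower bound for
all four. This proves the claim about infima. For suprema, consider $-f$.

(b) Apply (a) to shrinking neighbourhoods of $x$.

(c) Replacing $f$ by $-f$ if necessary, we may assume that $D^*f$ is locally bounded from below.
Countably many balls $B'$ as in Step 3 cover $O$. By (\ref{far}), it is enough to treat $f_1$.
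Put $h=D^*f_1\ge-M$. Step 1 applies to $h\wedge n$, for every $n$. Its first inequality gives
$U_1h\le U_1f_1-f_1$, so $h$ is finite outside a set of potential zero.
Its second inequality and Step 2 give $\liminf_{t\downarrow0}D_tf_1\ge h\wedge n$, for all $n$
and both $D$, outside a set of potential zero. Off these sets, $Gf_1=Nf_1=h$.

(d) We have $D^*f\ge h$ and $D^*(-f)\ge-h$, so Step 1 gives $G_tf=K_th$.
For $D=G$, the measure $\kappa_t=t^{-1}\int_0^t\mu_s\,\dd s$ is available for all $t>0$,
and this is the assertion.
\end{proof}

\begin{proof}[Proof of \textbf{Corollary \ref{cor}}]
The first two statements are equivalent by Theorem \ref{main}(b). They imply the third by
Theorem \ref{main}(d) and the Markov property of $Z$. The third implies the second, because
$\ee_x[h(Z(s))]\to h(x)$ as $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{frac}}]
(a) Let ${\bf\Gamma}$ be a standard Gamma variable with shape parameter $\beta$.
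The function $F(z)=\ee\,e^{-z/{\bf\Gamma}}$ satisfies $zF''+(1-\beta)F'=F$, and
$1-F(z)\sim(z/c)^\beta$ as $z\downarrow0$. Hence $\phi(\lambda,y)=F(c\lambda y^{1/\beta})$ and
$\psi(\lambda)=\lambda^\beta$, as in \cite{ST2010}. In law,
$H_y=c\,y^{1/\beta}/{\bf\Gamma}$ and $T_t=t^{1/\beta}{\bf S}_\beta$.
Here ${\bf S}_\theta$, $0<\theta\le1$, has Laplace transform $e^{-\lambda^\theta}$, and the
classical moments
\[
\ee\,{\bf S}_\theta^{-z}=\Gamma(1+z/\theta)/\Gamma(1+z),\qquad{\rm Re}\,z>-\theta.
\]
Put $M(z)=\Gamma(1+z)/\Gamma(1+z/\alpha)$ and $c_1=2^{-1/\beta}/c$.
Legendre's duplication formula, applied to $\Gamma(1+z/\beta)$, gives, for $z>0$,
\begin{equation}\label{mellin}
\frac{\ee H_1^{-z}}{\ee T_1^{-z}}
=\frac{c^{-z}\,\Gamma(\beta+z)\Gamma(1+z)}{\Gamma(\beta)\Gamma(1+z/\beta)}
=c_1^z\,M(z)\,\frac{M(z+\beta)}{M(\beta)}\ \stackrel{\rm def}{=}\ Q(z).
\end{equation}
Below, the upper sign refers to $\alpha\ge1$ and the lower sign to $\alpha\le1$.
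Let $\Sigma={\bf S}_{1/\alpha}^{1/\alpha}$ in the first case, and $\Sigma={\bf S}_\alpha$ in the
second. Then $\ee\,\Sigma^{-z}=M(z)^{\pm1}$ for ${\rm Re}\,z>-\min(1,\alpha)$.
Let $\Sigma'$ be independent of $\Sigma$, with law proportional to
$s^{-\beta}\pp(\Sigma\in\dd s)$. Then $\zeta=(c_1^{\mp1}\Sigma\Sigma')^\beta$ satisfies
\begin{equation}\label{zeta}
\ee\,\zeta^{-z/\beta}=Q(z)^{\pm1},\qquad{\rm Re}\,z>-\min(1,\alpha).
\end{equation}
This range contains $z=-\beta$, and the value of $c$ gives $\ee\,\zeta=Q(-\beta)^{\pm1}=1$.

Take $\zeta$ independent of everything else. By (\ref{mellin}) and uniqueness of Mellin
transforms, $H_t$ has the law of $T_{t\zeta}$ if $\alpha\ge1$, and $T_t$ has the law of
$H_{t\zeta}$ if $\alpha\le1$. Put $(D,D')=(N,G)$ in the first case, and $(D,D')=(G,N)$ in
the second. Then
\begin{equation}\label{mixture}
D_tf(x)=\ee[\,\zeta\,D'_{t\zeta}f(x)\,].
\end{equation}
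Since $|D_t'f|\le2\|f\|/t$, the function $t\mapsto D_t'f(x)$ is bounded from below on
$(0,\infty)$ unless its lower limit at zero is $-\infty$. Fatou's lemma gives the inequality
between the lower limits. For the upper limits, consider $-f$.

(b) Keep the notation $(D,D')$. For complex-valued $f\in C_b^\gamma(\bfR^d)$, put
$F_f(t)=tD_tf(0)$ and $F_f(0)=0$. Let $E$ consist of those $f$ for which $F_f$ is continuously
differentiable on $[0,\infty)$, with bounded derivative. This is a Banach space with norm
$\|f\|_{C^\gamma}+\|F_f'\|$. It suffices to find $f\in E$ with $\sup_{t>0}|D_t'f(0)|=\infty$,
because its real or imaginary part is then as required.

Suppose there is no such $f$. By the uniform boundedness principle,
$\sup_t|D_t'f(0)|\le C(\|f\|_{C^\gamma}+\|F_f'\|)$ on $E$.
Replacing $f$ by $f(r\,\cdot)$ multiplies $\sup_t|D_t'f(0)|$ and $\|F_f'\|$ by $r^\alpha$,
while the H\"older norm is $O(r^\gamma)$ as $r\to\infty$. Hence
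\begin{equation}\label{ubp}
\sup_{t>0}|D_t'f(0)|\le C\,\|F_f'\|,\qquad f\in E.
\end{equation}

By convexity, $(1-e^{-p})/p$ and $(1-\phi(1,p))/p$ decrease from $1$ to $0$ on $(0,\infty)$.
So they equal $\pp(V_G>p)$ and $\pp(V_N>p)$, for some positive random variables $V_G,V_N$.
For $\xi\in\bfR$, we have
\begin{equation}\label{char}
\ee V_G^{\ii\xi}=\frac{\Gamma(1+\ii\xi)}{1-\ii\xi}\ne0,\qquad
\ee V_D^{\ii\xi}=\ee\,\zeta^{1-\ii\xi}\;\ee V_{D'}^{\ii\xi}.
\end{equation}
The first formula holds because $V_G$ is an exponential variable divided by an independent
uniform one. The second follows from (\ref{mixture}), applied to $\cos x_1$ at $x=0$.
In both cases, $\ee V_{D'}^{\ii\xi}\ne0$.

For $g\in C_c^\infty(0,\infty)$, let $f(x)=-\int_0^\infty\cos(p^{1/\alpha}x_1)\,g'(p)\,\dd p/p$.
Since $\phi(p^{1/\beta},t)=\phi(1,tp)$,
\[
D_tf(0)=\int_0^\infty g'(p)\,\pp(V_D>tp)\,\dd p=\ee\,g(V_D/t),
\]
and the same holds for $D'$. Thus $f\in E$, and $F_f'(t)=\ee\,g_1(V_D/t)$, where
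$g_1(p)=g(p)-pg'(p)$. Choose $g(p)=p^{\ii\xi}\omega(L^{-1}\log p)$, with
$\omega\in C_c^\infty(\bfR)$ and $0\le\omega\le\omega(0)=1$. As $L\to\infty$, we have
$g_1=(1-\ii\xi)g+O(1/L)$. Moreover, for any positive random variable $V$, uniformly in $t$,
\[
|\,\ee\,g(V/t)-g(1/t)\,\ee V^{\ii\xi}\,|\le\ee\min(1,\|\omega'\|\,|\log V|/L)\to0.
\]
So (\ref{ubp}) and (\ref{char}) yield $1\le C\,|1-\ii\xi|\,|\ee\,\zeta^{1-\ii\xi}|$, for all $\xi$.
But $\alpha\ne1$, so (\ref{zeta}) and Stirling's formula show that $\ee\,\zeta^{1-\ii\xi}$
decays exponentially as $|\xi|\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}\rm
Factorisations of stable laws like the one above are well studied. For $\beta\le1/2$,
the fact that ${\bf\Gamma}$ is a multiplicative factor of $1/{\bf S}_\beta$ appears in
Bosch \&\ Simon's paper \cite{BS2016}. For $\alpha>1$, the identity
$\phi(1,y)=\ee\,e^{-y\zeta}$ says that $\sqrt y\,K_{\alpha/2}(y^{1/\alpha})$ is completely
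monotone, where $K_{\alpha/2}$ is the modified Bessel function. To our recollection, this
property was conjectured in \cite{K2017} as a way of comparing the two pointwise definitions.
\end{remark}

\begin{proof}[Proof of \textbf{Theorem \ref{counter}}]
Put $\eps_n=r_{n+1}/r_n=2^{-2n-1}$. Throughout, $n\ge n_0$ with $n_0$ large, and the constants
in $O(\cdot)$ are absolute. We first show that, if $w=\lambda r_nr_{n+1}\ge1/2$, then
$\vartheta(y)=-r_n\partial_y^+\phi(\lambda,y)$ satisfies
\begin{equation}\label{steps}
\vartheta(y)=(1+w)\one_{[0,r_{n+1})}(y)+\one_{[r_{n+1},r_n)}(y)+O(w^2\eps_n),\qquad y\ge0.
\end{equation}

Write $\phi=\phi(\lambda,\cdot)$. The function $\vartheta$ is non-negative and non-increasing.
It drops by $w\phi(r_{n+1})$ at $r_{n+1}$, and by $w\phi(r_n)/\eps_n$ at $r_n$.
The rest of $[0,2r_n]$ has $\hat m$-measure at most $\eps_nr_{n+1}$, so the remaining decrease of
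$\vartheta$ on this interval is at most $w\eps_n$. Convexity of $\phi$ gives
$\vartheta(r_n-)\le1$ and $\vartheta(2r_n)\le\phi(r_n)$.
Hence $\phi(r_n)\le\eps_n/w$, and $\vartheta=O(w\eps_n)$ on $[r_n,\infty)$.
Also $\vartheta(0)\le4w$, so that $1-\phi(r_{n+1})\le4w\eps_n$.
The mean of $\vartheta$ over $[r_{n+1},r_n)$ is therefore
\[
\frac{\phi(r_{n+1})-\phi(r_n)}{1-\eps_n}=1+O(w\eps_n),
\]
and so $\vartheta=1+O(w\eps_n)$ on that interval.
Adding the drop at $r_{n+1}$ proves (\ref{steps}).

We use that the extension of $\cos(\sqrt\lambda\,x_1)$ is
$\phi(\lambda,y)\cos(\sqrt\lambda\,x_1)$, and that the semigroup of $Z$ multiplies this cosine
by $e^{-t\psi(\lambda)}$.

(a) For $0\le j\le n$, define $\lambda_{n,j}$ by $r_n\psi(\lambda_{n,j})=2j$.
As $\psi$ is continuous and increasing, (\ref{steps}) at $y=0$ shows that, for $j\ge1$,
the corresponding $w$ lies in $[1/2,2n]$, and that $1+w=2j+O(n^2\eps_n)$. Put
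\[
f=\sum_{n\ge n_0}f_n,\qquad
f_n(x)=r_n\sum_{j=0}^n(-1)^j\binom nj\cos\big(\sqrt{\lambda_{n,j}}\,x_1\big).
\]
The series converges uniformly, and $f(0)=0$. Since $\sum_j(-1)^j\binom njj=0$ and
$\sum_{j\ge1}(-1)^j\binom nj=-1$, formula (\ref{steps}) gives
\[
\partial_y^+u_{f_n}(0,y)=\one_{[r_{n+1},r_n)}(y)+e_n(y),\qquad\|e_n\|=O(n^22^{-n}).
\]
Each $e_n$ is right-continuous, and $e_n(0)=0$ by the choice of $\lambda_{n,j}$.
Summing over $n$,
\[
\partial_y^+u_f(0,y)=\one_{(0,r_{n_0})}(y)+\sum_ne_n(y)\ \longrightarrow\ 1,\qquad y\downarrow0.
\]

On the other hand, by the binomial theorem,
\[
G_tf(0)=2\sum_{n\ge n_0}\frac{(1-e^{-z_n})^n}{z_n},\qquad z_n=2t/r_n.
\]
Fix $L>1$. As $z_{n+1}\ge2z_n$, the terms with $z_n>L$ contribute at most $4/L$.
Any other term is at most $2z_n(1-e^{-L})^{n-2}$, with $z_n\le L$, so the sum of these terms tends
to zero with $t$, by dominated convergence. Hence $Gf(0)=0$.

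(b) Put $t_n=2^{-n}r_n$ and $\Lambda_n=2^n/(r_nr_{n+1})$. For $\lambda=j^2\Lambda_n$, we have
$w=j^22^n$, and (\ref{steps}) gives
\begin{equation}\label{slope}
-t_nj^{-2}\,\partial_y^+\phi(j^2\Lambda_n,y)=\one_{[0,r_{n+1})}(y)+O(j^22^{-n}).
\end{equation}
Let $c_{n,j}=(1-j/n^8)^+$ for odd $j\ge1$, and $c_{n,j}=0$ for even $j$.
The sum $\Phi_n(\xi)=\sum_jc_{n,j}\cos j\xi$ is a quarter of the difference of a Fej\'er kernel
and its translate by $\pi$. Therefore $|\Phi_n(\xi)|\le n^{-8}/\sin^2\xi$. Put
\[
f=\sum_{n\ge n_0}f_n,\qquad f_n(x)=-n\,t_n\sum_{j\ge1}c_{n,j}\,j^{-2}\cos j\xi_n,\qquad
\xi_n=\sqrt{\Lambda_n}\,x_1.
\]
Then $\|f_n\|\le2nt_n$ and, by (\ref{slope}),
\[
\partial_y^+u_{f_n}(x,y)=n\,\Phi_n(\xi_n)\one_{[0,r_{n+1})}(y)+O(n^{25}2^{-n}).
\]
By the Borel--Cantelli lemma, for almost every $x$, we have $|\sin\xi_n|\ge n^{-2}$ for all large
$n$, and then $n|\Phi_n(\xi_n)|\le n^{-3}$. For such $x$, the series
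$\sum_n\partial_y^+u_{f_n}(x,y)$ converges absolutely and uniformly in $y\ge0$.
So $\partial_y^+u_f(x,y)$ has a finite limit as $y\downarrow0$.
Taking $y=0$ also shows that $\sum_n|Gf_n(x)|<\infty$.

Now consider $G_{t_n}f=\sum_kG_{t_n}f_k$. The terms with $k>n$ contribute at most
$4\sum_{k>n}kt_k/t_n$, which tends to zero. By (\ref{slope}),
$t_k\psi(j^2\Lambda_k)\le2j^2$ for $j\le k^8$. Using $|e^{-z}-1+z|\le z^2/2$, we get
\[
\sum_{k<n}\|G_{t_n}f_k-Gf_k\|\le2\sum_{k<n}k^{25}\,t_n/t_k\ \longrightarrow\ 0.
\]
Thus $G_{t_n}f(x)-G_{t_n}f_n(x)$ is bounded in $n$, for almost every $x$.
Finally, $t_n\psi(j^2\Lambda_n)\to j^2$ for each $j$, so that, uniformly in $x$,
\[
G_{t_n}f_n(x)=n\,[\,\Theta(\xi_n)+o(1)\,],\qquad
\Theta(\xi)=\sum_{j\ \rm odd}\frac{1-e^{-j^2}}{j^2}\cos j\xi.
\]
The function $\Theta$ is even, periodic and not identically zero. It is analytic on $(0,\pi)$,
because $\sum_{j\ \rm odd}j^{-2}\cos j\xi$ is affine there. So its zeros form a null set, and
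$|G_{t_n}f_n|\to\infty$ locally in measure. A subsequence tends to infinity almost everywhere,
which finishes the proof.
\end{proof}

\section{Discussion of our Conditions}
We first check that \cite[Theorem 2.11]{AH2021} is contained in our results.
Let $u$ satisfy its hypotheses, except possibly (S4). There the PDE is posed on
$\bfR^d\times(0,y_1)$. In the cases called (a), (b1) and (b2), one has $y_1=R$, and $u$ is a
solution in our sense, with $w={\cal L}_xu$. In case (c), one has $R=\infty$, and $y_1$ is the
right end of the support of $\hat m$. Extend $u$ and $w$ to $y\ge y_1$ by their limits at $y_1$.
Property (i) survives locally bounded pointwise limits. The boundary condition of case (c),
$\partial_y^-u(\cdot,y_1-)=\hat m(\{y_1\})\,{\cal L}_xu(\cdot,y_1-)$, is exactly (ii) at $y_1$.
So $u=u_f$ in all cases, by Lemma \ref{poisson}.

The regularity assumed in \cite[Assumption 2.4]{AH2021} makes $f$ continuous, and makes
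$f(X(t))-\int_0^t{\cal L}_xu(X(s),0)\,\dd s$ a local martingale. It also gives, locally
uniformly in $x$,
\[
\frac{u(x,y)-f(x)}y=\partial_y^+u(x,0)+O\big(\hat m((0,y])\big).
\]
Hence $\partial_y^+u(\cdot,0)$ is continuous. If $m_0>0$, then ${\cal L}_xu(\cdot,0)$ is
continuous too, since the right-hand side of (\ref{AH}) is. By (\ref{exit}), it is then the limit
of $(P_sf-f)/s$. So $Nf$ is the right-hand side of (\ref{AH}), and Theorem \ref{main}(b) applies.
In fact, $P_sf(x)-f(x)=O(s)$ under these hypotheses, so Lemma \ref{regular} is already enough.
Theorem \ref{main} is needed for rougher data.

Next, the failures in Theorems \ref{frac}(b) and \ref{counter} are not caused by our more
general setting. The operator is the Laplacian, and the strings satisfy (S4).
The extensions are bounded, continuous up to the boundary, and solve (\ref{PDE}) in the sense of
\cite[Definition 2.1]{AH2021}. For (\ref{power}) this is classical, see \cite{CS2007}.
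In Theorem \ref{counter}, $f$ is a cosine series with summable coefficients, and (\ref{decay})
allows us to differentiate its extension twice in $x$, term by term, for $y>0$.
Thus continuity of a derivate at $x$ in Theorem \ref{main}(b) cannot be replaced by existence of
both limits at $x$. Nor can the one-sided bound in Theorem \ref{main}(c) be replaced by existence
of the Neumann data almost everywhere.

Continuity of $f$ cannot simply be omitted from Theorem \ref{main}(a) either.
Take $d=1$, $X(t)=x+t$, $R=\infty$, $\hat m=\delta_0$ and $f=\one_{\mathbb Q}$.
Then $\overline Gf\ge0$ everywhere, but $\underline Gf=-\infty$ on $\mathbb Q$.
For this choice of $X$ and $\hat m$, Theorem \ref{main}(a) reduces to Dini's theorem on
right derivates.

Finally, Theorem \ref{frac} decides the single-point question for the strings (\ref{power}),
and Theorem \ref{counter} answers it negatively for the class of all strings.
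We have not characterised the individual strings for which the answer is positive.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We use the following facts from \cite[Chapters 3, 5--7]{SSV2012}. Bernstein functions, and
complete Bernstein functions, form convex cones which are closed under finite pointwise limits
and under composition. If $g$ is a Bernstein function, then $e^{-g}$ is the Laplace transform of
a sub-probability measure. A positive function $g$ is a complete Bernstein function if and only if
$1/g$ is a Stieltjes function, and if and only if $\lambda/g(\lambda)$ is a complete Bernstein
function.

\medskip\noindent
{\bf Lemma A.1.}\,{\it
Let $\mu_t$ be either of the families in (\ref{mu}).
\begin{itemize}
\item[(i)] We have $\tilde\mu_t=e^{-t\Psi_t}$, where $\Psi_t$ is a complete Bernstein function,
and $\Psi_t\to\psi$ pointwise on $[0,\infty)$ as $t\downarrow0$.
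\item[(ii)] For small $t>0$, the function $(1-\tilde\mu_t)/(t\psi)$ is the Laplace transform of a
sub-probability measure $\kappa_t$, and $\kappa_t\to\delta_0$ weakly as $t\downarrow0$.
\end{itemize}}
\begin{proof}
For $D=G$, take $\Psi_t=\psi$ and $\kappa_t=t^{-1}\int_0^t\mu_s\,\dd s$. So let $D=N$, and put
$\psi_z(\lambda)=-\partial_y^+\phi(\lambda,z)/\phi(\lambda,z)$. This is the function (\ref{psi})
of the shifted string $\hat m(z+\cdot)$ on $[0,R-z)$, with its atom at zero deleted.
So it is a complete Bernstein function without drift, possibly zero. It is c\`adl\`ag in $z$, and
\begin{equation}\label{expo}
\phi(\lambda,y)=\exp\Big(-\int_0^y\psi_z(\lambda)\,\dd z\Big).
\end{equation}
Hence (i) holds with $\Psi_t(\lambda)=m_0\lambda+t^{-1}\int_0^t\psi_z(\lambda)\,\dd z$.

For (ii), let $\lambda>0$, and put $g_z(\lambda)=m_0\lambda+\psi_z(\lambda)$ and
\[
\chi(\lambda,z)=m_0\lambda\,\phi(\lambda,z)-\partial_y^+\phi(\lambda,z)
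=g_z(\lambda)\,\phi(\lambda,z).
\]
Then $\chi(\lambda,0)=\psi(\lambda)$. By right-continuity, there is $t_0>0$ such that $g_z(1)>0$
for $z\le t_0$, and then $g_z>0$ on $(0,\infty)$. As a function of $z$,
\[
-\dd\chi=m_0\lambda\,\psi_z\,\phi\,\dd z+\lambda\phi\,\hat m(\dd z)\quad\mbox{on }(0,R).
\]
Let $\hat m^c$ be the non-atomic part of $\hat m$. The chain rule for functions of bounded
variation gives, for $y\le t_0$,
\[
\log\frac{\psi(\lambda)}{\chi(\lambda,y)}
=\int_0^y\frac{m_0\lambda\,\psi_z(\lambda)}{g_z(\lambda)}\,\dd z
+\int_0^y\frac{\lambda}{g_z(\lambda)}\,\hat m^c(\dd z)
+\sum_{0<z\le y}\log\Big(1+\hat m(\{z\})\frac{\lambda}{g_z(\lambda)}\Big).
\]
The first integrand is either zero, or the reciprocal of the Stieltjes function
$1/(m_0\lambda)+1/\psi_z(\lambda)$. Also, $\lambda/g_z(\lambda)$ is a complete Bernstein
function. So the right-hand side is a Bernstein function of $\lambda$, and
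$\chi(\cdot,y)/\psi$ is the Laplace transform of a sub-probability measure.
For $t\le t_0$, the same is then true of
\[
\frac{1-e^{-m_0\lambda t}\phi(\lambda,t)}{t\,\psi(\lambda)}
=\frac1t\int_0^te^{-m_0\lambda y}\,\frac{\chi(\lambda,y)}{\psi(\lambda)}\,\dd y.
\]
This expression tends to one as $t\downarrow0$, for every $\lambda>0$, so $\kappa_t\to\delta_0$.
\end{proof}

The second lemma is a version of Ekeland's variational principle along the paths of $X$.
Its proof applies the ordering argument of Br\'ezis \&\ Browder, \cite{BB1976}, to stopping times.
The space ${\cal C}$ was defined in the proof of Theorem \ref{main}.

\medskip\noindent
{\bf Lemma A.2.}\,{\it
Let $v\in{\cal C}$, $\theta<\sup v$ and $\eps>0$. Then there is $x\in\bfR^d$ such that
$v(x)>\theta$, and $P_sv(x)\le v(x)+\eps s$ for all $s\ge0$.}
\begin{proof}
Suppose not. Since $s\mapsto P_sv(x)$ is continuous, for each $x$ with $v(x)>\theta$ there is a
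rational $s>0$ with $P_sv(x)>v(x)+\eps s$. Let $s(x)$ be the first such number in a fixed
enumeration, and put $s(x)=0$ if $v(x)\le\theta$. This function is Borel, and bounded by
$2\|v\|/\eps$.

Fix $x_0$ with $v(x_0)>\theta$. Let ${\cal S}$ be the set of $\pp_{x_0}$-integrable stopping
times $S$ with
\[
\ee_{x_0}[\,v(X(S))-\eps S\,]\ge v(x_0).
\]
It contains zero, and $\ee_{x_0}S\le2\|v\|/\eps$ for all its elements. As $v\in{\cal C}$, it is
closed under increasing limits. Starting from $S_1=0$, choose $S_{n+1}\in{\cal S}$ with
$S_{n+1}\ge S_n$ and
\[
\ee_{x_0}S_{n+1}\ge\sup\{\ee_{x_0}S':\,S'\in{\cal S},\ S'\ge S_n\}-1/n.
\]
The limit $S$ belongs to ${\cal S}$, and any $S'\in{\cal S}$ with $S'\ge S$ equals $S$ almost
surely. By the strong Markov property, $S+s(X(S))$ belongs to ${\cal S}$.
Hence $s(X(S))=0$, that is $v(X(S))\le\theta$, almost surely.
This contradicts $\ee_{x_0}[v(X(S))]\ge v(x_0)>\theta$.
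\end{proof}

\end{document}
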